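\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ibar}{\overline{I}}
\newcommand{\Ctilde}{\widetilde{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
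\newcommand{\calu}{\mathcal{U}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}

\begin{document}
\title{The algebras with a given relation-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all algebras of global dimension at most two having a given relation-extension, with no hypothesis on the algebras or on the extension. They are obtained from a single quiver with potential, by the cuts which satisfy a finite system of linear inequalities. We prove that a relation-extension is 2-Calabi-Yau tilted if and only if it has selfinjective dimension at most one, and we simplify the inequalities in this case, which covers cluster-tilted algebras of every type. As an application, we find all quasi-tilted algebras with a given relation-extension of tubular or wild canonical type.
\end{abstract}

\maketitle

\section{Introduction}

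Let $C$ be an algebra of global dimension at most two over an algebraically closed field, and let $E=\Ext^2_C(DC,C)$. The trivial extension $\Ctilde=C\ltimes E$ is the \emph{relation-extension} of $C$. It was introduced by Assem, Br\"ustle and Schiffler \cite{ABS1}, who proved that the cluster-tilted algebras of \cite{BMR} are precisely the relation-extensions of tilted algebras. Different algebras may have the same relation-extension $B$, and one would like to find all of them.

This question has been answered under various restrictions. The tilted solutions are the quotients of $B$ by the annihilators of local slices \cite{ABS2}, see also \cite{BOW}. Assem, Schiffler and Serhiyenko \cite[Theorem 6.3]{ASS} treated the case where $C$ is quasi-tilted and $B$ is cluster-tilted of euclidean type: then $C$ is the quotient of $B$ by such an annihilator or by a partition ideal. They also observed that there are solutions which are not quasi-tilted. The related problem in which $\Ctilde$ is replaced by the tensor algebra $T_CE$, or by the cluster category of $C$, was studied for Dynkin type in \cite{BFPPT}, for cyclically oriented quivers in \cite{BT}, and for acyclic type by Amiot and Oppermann \cite{AO1,AO2}, with complete answers in tree type and in type $\widetilde{\mathbb A}$.

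In this paper we answer the question in general. Our main result (Theorem \ref{thm main}) is the following. Let $C$ be any algebra of global dimension at most two, present it by arrows and relations which are eigenvectors for a maximal torus of automorphisms, and let $W$ be the Keller potential of $B=\Ctilde$. Then the algebras of global dimension at most two with relation-extension isomorphic to $B$ are exactly the quotients $B/\langle\Delta\rangle$, where $\Delta$ is a cut of $W$ for which three finite dimensional bimodules lie in prescribed degrees. Thus both hypotheses of \cite[Theorem 6.3]{ASS} are removed. The algebras need not be quasi-tilted, or even triangular, and $B$ need not be tame, cluster-tilted or Gorenstein. It follows that the solutions are finite in number, and that any two of them are linked by a single operation $A\ltimes M\mapsto A\ltimes\Tr M$, see Corollary \ref{cor reflection}.

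Each solution defines a grading of $B$. Conjugating two gradings into a common torus is a standard device, see \cite{Rou}; it is related to the comparison of gradings in \cite{DS}. The main point of our proof is that two such gradings, once they commute, come from the same potential (Proposition \ref{prop compatible}). Compatibility of gradings is a hypothesis in \cite[Section 8]{AO1}. Pan \cite{Pan} recently removed it for cluster equivalent complex algebras with $T_CE$ finite dimensional, using torus actions on dg models and the theorem of Hua and Zhou \cite{HZ}, which recovers a quasi-homogeneous complex potential from its finite dimensional Jacobian algebra. These results require Jacobian algebras, whereas $\Ctilde$ is in general a proper quotient of one. Our argument is elementary and works in every characteristic.

In the last section we return to cluster-tilted algebras. We show that $\Ctilde$ is 2-Calabi-Yau tilted if and only if its selfinjective dimension is at most one (Theorem \ref{thm gorenstein}). In this case, the conditions on the cut involve only $B$ and $\Ext^1_B(DB,B)$ (Theorem \ref{thm cy}). If moreover $\HH^1(C)=0$, as happens in tree type and in canonical type with at least three weights, all solutions are endomorphism algebras of explicit tilting complexes over $C$ (Theorem \ref{thm tilting}). Finally, we extend the description by partition ideals to tubular and wild canonical type (Corollary \ref{cor quasi}), which completes the list of quasi-tilted solutions in all types.

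\section{Preliminaries}

\subsection{Notation}
We work over an algebraically closed field $k$, and $D=\Hom_k(-,k)$. Algebras are basic and finite dimensional, and those denoted by $B$ or $C$ are connected. Modules are right modules unless otherwise stated, and paths are composed from left to right.

Let $\Lambda=kQ/I$ with $I$ admissible. We denote by $\m$ the arrow ideal of $kQ$ and by $V$ the span of the arrows. Unadorned tensor products are over $kQ_0$. We put
\[\Ibar=I/(\m I+I\m).\]
A \emph{system of relations} is a finite family $R$ of elements of the spaces $e_iIe_j$ whose classes span $\Ibar$. It is \emph{minimal} if these classes form a basis. Every system of relations gives an exact sequence of bimodules
\begin{equation}\label{eq resolution}
\Lambda\otimes kR\otimes\Lambda\xrightarrow{\ \delta\ }\Lambda\otimes V\otimes\Lambda\longrightarrow\Lambda\otimes\Lambda\longrightarrow\Lambda\longrightarrow0,
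\end{equation}
where $\delta$ sends a path $p$ to the sum of the $u\otimes a\otimes v$ over all factorizations $p=uav$ with $a$ an arrow. \emph{The map $\delta$ is injective if and only if $R$ is minimal and $\Lambda$ has global dimension at most two}, see \cite{BK,H1}.

We write $(-)^\vee=\Hom_{\Lambda^e}(-,\Lambda^e)$. Thus $(\Lambda\otimes V\otimes\Lambda)^\vee=\Lambda\otimes V^*\otimes\Lambda$, where $V^*$ has as a basis the reversed arrows $a^*$. A \emph{potential} is a finite linear combination of cycles, taken up to rotation. The derivative $\partial_a$ sends a cycle $p$ to $\sum_{p=uav}vu$.

\subsection{Gradings}\label{sect gradings}
Gradings are $\ZZ$-gradings in which the idempotents $e_i$ have degree zero, and $X(m)_n=X_{m+n}$. The gradings of $\Lambda$ are the cocharacters of the linear algebraic group $G(\Lambda)$ of automorphisms fixing all $e_i$. Since maximal tori are conjugate, every grading is conjugate to a cocharacter of a prescribed maximal torus. In particular, any two gradings commute after one of them is replaced by a conjugate. Since tori act semisimply, arrows and a minimal system of relations can be chosen to be eigenvectors for any given torus in $G(\Lambda)$.

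We shall use the following theorem of Gordon and Green \cite{GG}. If two finite dimensional graded modules are isomorphic as ungraded modules, then their indecomposable graded summands are pairwise isomorphic up to shift.

\subsection{Relation-extensions}\label{sect relext}
Let $C=kQ_C/I_C$ have global dimension at most two, and let $R$ be a minimal system of relations. Then $E\cong\Ext^2_{C^e}(C,C^e)$ is the cokernel of
\[\delta^\vee\colon C\otimes V^*\otimes C\longrightarrow C\otimes kR^*\otimes C.\]
If $C$ is graded, then so is $\Ext^2_{C^e}(C,C^e)$, and we denote this graded bimodule by $E^\circ$. For homogeneous arrows and relations, its grading is given by $\deg a^*=-\deg a$ and $\deg r^*=-\deg r$.

Let $Q$ be obtained from $Q_C$ by adding a \emph{new} arrow $r^*\colon j\to i$ for each $r\in R$ from $i$ to $j$. The \emph{Keller potential} is $W=\sum_{r\in R}rr^*$, see \cite{K}. For an old arrow $a$, the element $\delta^\vee(a^*)$ is the image of $\partial_aW$. Hence $\Ctilde=kQ/I$, where $I$ is generated by $I_C$, the derivatives of $W$, and the paths containing two new arrows. Grading by the number of new arrows, we get $\Ibar=\Ibar_0\oplus\Ibar_1\oplus\Ibar_2$, where
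\begin{itemize}
\item[1)] the $\partial_{r^*}W=r$ form a basis of $\Ibar_0$;
\item[2)] the $\partial_aW$, with $a$ old, span $\Ibar_1$;
\item[3)] $\Ibar_2$ is spanned by paths whose first and last arrows are new, and it is isomorphic to the top of the bimodule $E\otimes_CE$.
\end{itemize}
For the last assertion, note that $I_2=(kQ)_2$ and that $E\otimes_CE$ is the quotient of $(kQ)_2$ by $I_1(kQ)_1+(kQ)_1I_1$.

\begin{lem}\label{lem gldim}
With the above notation, the following hold.
\begin{itemize}
\item[\textup{(a)}] If $r\in R$ ends at $j$ and $z\in e_jkQ_C$ satisfies $rz\in\m I_C$, then $z\in I_C$.
\item[\textup{(b)}] If all derivatives of a potential $w$ on $Q_C$ lie in $I_C$, then their classes in $\overline{I_C}$ vanish.
\item[\textup{(c)}] There is no nonzero morphism $E\to C$ of left, or of right, $C$-modules.
\end{itemize}
\end{lem}
\begin{proof}
The module $P=I_C/\m I_C$ is the second syzygy of $C/\rad C$, so it is projective. Its top is $\overline{I_C}$. Hence $r$ generates a summand isomorphic to $e_jC$, which gives (a). In (b), we have $\sum_a(\partial_aw)a=\sum_aa(\partial_aw)\in\m I_C$, so this sum is zero in $P$. Its class in $\rad P/\rad^2P\cong\overline{I_C}\otimes V$ is $\sum_a\overline{\partial_aw}\otimes a$, whence the claim.

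For (c), the space of left module morphisms $E\to C$ is the kernel of $\Hom_{C^{\mathrm{op}}}(\delta^\vee,C)\cong DC\otimes_C\delta$. This map is injective, because $\delta$ is injective and \eqref{eq resolution} splits as a sequence of left modules. The other side is symmetric.
\end{proof}

\subsection{2-Calabi-Yau tilted algebras}\label{sect cy}
These are the endomorphism algebras of cluster-tilting objects in Hom-finite 2-Calabi-Yau triangulated categories. They have selfinjective dimension at most one \cite{KR}. Examples are the cluster-tilted algebras, and the algebras of \emph{canonical type}, which come from the cluster category of a weighted projective line. Each algebra in these two classes is the relation-extension of a quasi-tilted algebra, see \cite{ABS1}, \cite{BKL} and \cite[Section 3]{ASS}.

Let $C$ have global dimension at most two, let $\cald=\cald^b(\operatorname{mod}C)$, and put $F=\tau^{-1}[1]$. Then $\bigoplus_l\Hom_\cald(C,F^lC)\cong T_CE$ as graded algebras. Suppose this algebra is finite dimensional. Then it is 2-Calabi-Yau tilted \cite[Section 4]{Am}. Moreover, $\calu_C=\add\{F^lC\mid l\in\ZZ\}$ is cluster-tilting in $\cald$: we have $\Hom_\cald(\calu_C,\calu_C[1])=0$, and every object is the cone of a morphism in $\calu_C$, see \cite[Section 2]{AO1}. By \cite[Theorem 3.5]{AO1}, if $C'$ is a second such algebra, then every equivalence $\calu_{C'}\to\calu_C$ of categories with $F$-action extends to a triangle equivalence of the derived categories.

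\section{Relation gradings}

We begin with a small example, which shows that a relation-extension can be cut in unexpected ways. Let $B$ be given by the quiver
\[\xymatrix@R20pt@C30pt{1\ar@<2pt>[rr]^\alpha\ar@<-2pt>[rr]_\xi&&2\ar[ld]^\beta\\&3\ar[lu]^\gamma}\]
bound by $\alpha\beta=\beta\gamma=\gamma\alpha=0$. It is cluster-tilted of type $\widetilde{\mathbb A}$, and it is the relation-extension of the tilted algebra $B/\langle\gamma\rangle$. It is also the relation-extension of $B/\langle\alpha\rangle$, which has global dimension two but has an oriented cycle, and hence is not quasi-tilted. The two gradings of $B$ obtained in this way share the potential $\alpha\beta\gamma$. We prove in this section that this always happens.

\begin{definition}
A grading of an algebra $B$ is a \emph{relation grading} if $B=B_0\oplus B_1$, the algebra $B_0$ has global dimension at most two, and $B_1\cong\Ext^2_{B_0}(DB_0,B_0)$ as bimodules.

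Let $B=kQ/I$ be a presentation whose arrows are homogeneous for a relation grading. A potential $w$ of degree one is \emph{adapted} to the grading if all its derivatives lie in $I$, and those with respect to the arrows of degree one form a basis of $\Ibar_0$.
\end{definition}

\begin{lem}\label{lem adapted}
Adapted potentials exist. If $w$ is adapted, then the presentation of $B$ is that of Section \ref{sect relext} for $\widetilde{B_0}$, with Keller potential $w$. In particular, the derivatives of $w$ span $\Ibar_0\oplus\Ibar_1$.
\end{lem}
\begin{proof}
Let $R$ be a minimal system of relations for $B_0$, with Keller potential $W$. Fix an isomorphism $\Ext^2_{B_0}(DB_0,B_0)\to B_1$, lift the image of $r^*$ to $g_r\in(kQ)_1$, and put $w=\sum rg_r$. If $a$ has degree zero, then $\partial_aw$ is obtained from $\partial_aW$ by substituting $g_r$ for $r^*$ and adding terms with a factor in $R$. So it lies in $I$. If $a$ has degree one, then $\partial_aw\in I$ has class $\sum_rc_{ra}\overline r$, where $c_{ra}$ is the coefficient of $a$ in $g_r$. The matrix $(c_{ra})$ compares two bases of the top of $B_1$, so it is invertible. Thus $w$ is adapted.

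Now let $w$ be any adapted potential. Then $w=\sum_{\deg a=1}(\partial_aw)a$ is the Keller potential of a minimal system of relations for $B_0$. Since its derivatives lie in $I$, the identity of $kQ$ induces a surjection $\widetilde{B_0}\to B$. This is bijective, because the dimensions agree.
\end{proof}

For the rest of this section, $\lambda$ and $\mu$ are commuting relation gradings of $B$. A subscript $pq$ denotes the part of $\lambda$-degree $p$ and $\mu$-degree $q$, and a star denotes summation over an index. We put $A=B_{00}$, $M=B_{01}$, $N=B_{10}$ and
\[C_\lambda=B_{0*}=A\ltimes M,\qquad E_\lambda=B_{1*}=N\oplus B_{11},\qquad C_\mu=B_{*0}=A\ltimes N.\]
Exchanging $\lambda$ and $\mu$ exchanges $M$ and $N$.

\begin{lem}\label{lem noprojective}
The $A$-bimodules $M$ and $N$ have no nonzero projective summands.
\end{lem}
\begin{proof}
By symmetry, it suffices to consider $N$. Suppose that $N=N'\oplus AyA$, where $y\in e_sNe_t$ and $AyA\cong Ae_s\otimes_ke_tA$. Present $C_\mu=kQ'/I'$ using the arrows of $A$, the element $y$ and a minimal set of generators of $N'$. We call the arrows of the last two kinds $N$-arrows. Since $AyA$ is a projective summand, a relation with exactly one $N$-arrow, equal to $y$, is a consequence of the relations of $A$. Every path with two $N$-arrows lies in $I'$. Hence there is a minimal system of relations $R$ in which each member either does not involve $y$, or is a path $npn'$, with $n,n'$ two $N$-arrows and $p$ a path in the quiver of $A$.

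We claim that $R$ cannot contain both a path $npy$ and a path $yp'n'$. Indeed, $npy\cdot p'n'\in nI'$, so Lemma \ref{lem gldim}(a) would give $p'n'\in I'$, and then $yp'n'\in\m I'$, contrary to minimality. Passing to opposite algebras if necessary, we may assume that $y$ occurs in $R$ only as the last arrow of paths $npy$.

Use $R$ to present $B\cong\widetilde{C_\mu}$ as $kQ/I$, as in Section \ref{sect relext}, with Keller potential $W$. Define a left $kQ$-linear map
\[\pi\colon\m\longrightarrow B/E_\lambda\]
as follows: for a path $z$ and an arrow $a$, the element $\pi(za)$ is the class of $z$ if $a=y$, and is zero otherwise. Then $\pi$ vanishes on $I\m$. It vanishes on $R$, because $\pi(npy)$ is the class of $np$, and $n\in N\subseteq E_\lambda$. In the cycles of $W$, the arrow $y$ is always followed by a new arrow, so no term of $\partial_aW$ ends with $y$ when $a$ is old. Thus $\pi$ vanishes on these derivatives, and it also vanishes on the paths ending with a new arrow. By 1)--3) of Section \ref{sect relext}, we get $\pi(I)=\pi(\m I)=\m\,\pi(I)$, and therefore $\pi(I)=0$.

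Hence $\pi$ induces a morphism of left $B$-modules $\rad B\to B/E_\lambda\cong C_\lambda$ sending $y$ to $e_s$. Its restriction to $E_\lambda$ is a nonzero morphism of left $C_\lambda$-modules. This contradicts Lemma \ref{lem gldim}(c) for $C_\lambda$.
\end{proof}

From now on we fix a presentation $B=kQ/I$ with bihomogeneous arrows. We denote by $E^\circ$ the bimodule $\Ext^2_{C_\lambda}(DC_\lambda,C_\lambda)$, with the grading induced by the $\mu$-grading of $C_\lambda$. It is isomorphic to $E_\lambda$ as an ungraded bimodule.

\begin{lem}\label{lem degree2}
We have $\Ibar_{0q}=0$ for all $q\ge2$.
\end{lem}
\begin{proof}
Every path of $\mu$-degree at least two lies in $I$. So $C_\lambda$ has a minimal system of relations $R=R_0\sqcup R_1\sqcup R_2$, where $R_q$ has $\mu$-degree $q$, and $R_2$ consists of paths $mpm'$ with $m,m'$ arrows in $V_{01}$. We must show that $R_2$ is empty.

The source of $\delta^\vee$ lies in degrees $\ge-1$ and its target in degrees $\ge-2$. Hence $E^\circ$ lies in degrees $\ge-2$, and $E^\circ_{-2}=A\otimes kR_2^*\otimes A$ is a projective $A$-bimodule. Let $X$ be an indecomposable graded summand of $E^\circ$ with $X_{-2}\ne0$. By the theorem of Gordon and Green, a shift of $X$ is a summand of $E_\lambda=N\oplus B_{11}$. By Lemma \ref{lem noprojective}, the projective bimodule $X_{-2}$ is not a summand of $N$. So it is shifted to degree one, which is the highest degree of $E_\lambda$, and $X=X_{-2}$. It follows that $M\cdot E^\circ_{-2}=0$.

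Suppose that $r=mpm'\in R_2$. Let $i$ be the source of $m$ and $j$ the source of $m'$. Since $m'r^*=0$ in $E^\circ$, we have
\begin{equation}\label{eq f}
m'\otimes r^*\otimes e_i=\delta^\vee(f)
\end{equation}
for some $f$ of degree $-1$, that is, $f\in e_j(A\otimes V_{01}^*\otimes A)e_i$. We view $f$ as a morphism of $A$-bimodules
\[f\colon A\otimes V_{01}\otimes A\longrightarrow Ae_i\otimes_ke_jA.\]
The map $\delta^\vee$ has its image in the radical, while the left side of \eqref{eq f} is not in the square of the radical. Hence $f$ is not a radical element, and the displayed morphism is surjective. Moreover, the left side of \eqref{eq f} has no component along $R_1^*$, which says that $f$ vanishes on the images of the relations in $R_1$. These images generate the kernel of $A\otimes V_{01}\otimes A\to M$. Thus $M$ surjects onto a nonzero projective bimodule, contrary to Lemma \ref{lem noprojective}.
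\end{proof}

\begin{prop}\label{prop compatible}
There is a potential of bidegree $(1,1)$ which is adapted to $\lambda$. Consequently $E_\lambda\cong E^\circ(-1)$ as $\mu$-graded $C_\lambda$-bimodules.
\end{prop}
\begin{proof}
Let $w$ be adapted to $\lambda$, and write $w=\sum_qw_q$ according to $\mu$-degree. Since $I$ is bigraded, the derivatives of each $w_q$ lie in $I$. We show that $w_1$ is adapted to $\lambda$. By Lemma \ref{lem degree2}, the rule $a\mapsto\overline{\partial_aw}$ on arrows defines a linear bijection
\[\varphi\colon V_{10}\oplus V_{11}\longrightarrow\Ibar_{00}\oplus\Ibar_{01}.\]
Let $a$ be an arrow in $V_{10}$. The class of $\partial_aw_0$ vanishes by Lemma \ref{lem gldim}(b) applied to $C_\mu$, and the class of $\partial_aw_q$ vanishes for $q\ge2$ by Lemma \ref{lem degree2}. Hence $\varphi(a)=\overline{\partial_aw_1}$, and $\varphi$ embeds $V_{10}$ in $\Ibar_{01}$.

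Next, let $w'$ be adapted to $\mu$. By Lemma \ref{lem adapted}, the space $\Ibar_{01}$ is spanned by the components of $\lambda$-degree zero of the classes $\overline{\partial_aw'}$, where $a$ is an arrow in $V_{00}$ or $V_{10}$. For $a$ in $V_{00}$, this component comes from the part of $w'$ of $\lambda$-degree zero, so it vanishes by Lemma \ref{lem gldim}(b) applied to $C_\lambda$. Therefore $\dim\Ibar_{01}\le\dim V_{10}$.

Thus $\varphi$ maps $V_{10}$ onto $\Ibar_{01}$, and it induces a bijection $V_{11}\to\Ibar_{00}$. The latter is $a\mapsto\overline{\partial_aw_1}$. This proves that $w_1$ is adapted to $\lambda$.

By Lemma \ref{lem adapted}, sending $(\partial_aw_1)^*$ to $a$, for each arrow $a$ of $\lambda$-degree one, defines an isomorphism $E^\circ\to E_\lambda$. As $(\partial_aw_1)^*$ has degree $\deg_\mu a-1$, this isomorphism raises degrees by one.
\end{proof}

\section{From relation-extensions to cuts}

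Let $C$ be an algebra of global dimension at most two. We call a choice of arrows and of a minimal system of relations a \emph{diagonal presentation} of $C$ if all of them are eigenvectors for one maximal torus of $G(C)$. Such presentations exist by Section \ref{sect gradings}. For instance, monomial presentations are diagonal, because a torus in $G(C)$ acts faithfully on $\rad C/\rad^2C$.

Fix a diagonal presentation. Let $B=\Ctilde=kQ/I$ and $W$ be as in Section \ref{sect relext}, and let $\lambda$ be the grading by the number of new arrows. Let $V$ now be the span of all arrows of $Q$, and define
\[H\colon B\otimes V^*\otimes B\longrightarrow B\otimes V\otimes B,\qquad H(a^*)=\delta(\partial_aW).\]

A \emph{cut} of $W$ is a set of arrows $\Delta$ such that each cycle occurring in $W$ has exactly one arrow in $\Delta$, counted with multiplicity; compare \cite{BFPPT,HI}. Give degree one to the arrows in $\Delta$ and degree zero to the others. For large $n$, the ideal $I$ is generated by $\m^n$, the derivatives of $W$ and a set of paths, so it is homogeneous. We obtain a grading of $B$ commuting with $\lambda$, and $B_0=B/\langle\Delta\rangle$. The subspaces $C$ and $E$ of $B$ are graded, and hence so is $E\otimes_CE$. Setting $\deg a^*=-\deg a$, the bimodule $\ker H$ is graded as well.

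\begin{definition}\label{def relation cut}
A cut $\Delta$ is a \emph{relation cut} if, for its grading,
\begin{itemize}
\item[(a)] $B$ lies in degrees $\le1$;
\item[(b)] $E\otimes_CE$ lies in degrees $\ge2$;
\item[(c)] $\ker H$ lies in degrees $\ge0$.
\end{itemize}
\end{definition}

\begin{remark}
The three bimodules are finite dimensional and do not depend on $\Delta$. They are graded by the quotient of $\ZZ^{Q_1}$ in which all cycles of $W$ are identified. Once their degrees in this group are known, (a), (b) and (c) form a finite system of linear inequalities in the indicator function of $\Delta$. So the relation cuts are the lattice points of a polytope.
\end{remark}

\begin{prop}\label{prop criterion}
A cut $\Delta$ defines a relation grading of $B$ if and only if it is a relation cut. In this case $W$ is a Keller potential for $B/\langle\Delta\rangle$.
\end{prop}
\begin{proof}
Let $\mu$ be the grading of $\Delta$, and let $C'=B/\langle\Delta\rangle$. We use the bigrading by $\lambda$ and $\mu$, and make two observations.

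First, the derivatives of $W$ span $\Ibar_{0*}\oplus\Ibar_{1*}$, and $\Ibar_{2*}$ is the top of $E\otimes_CE$. The lowest degree of a module over a nonnegatively graded algebra occurs in its top. Hence (b) is equivalent to $\Ibar_{20}=\Ibar_{21}=0$. If this holds, then the $\partial_aW$ with $a\in\Delta$ span $\Ibar_{*0}$, and the other derivatives span $\Ibar_{*1}$.

Second, the only negative degree of $B\otimes V^*\otimes B$ is $-1$, and its part in this degree is $C'\otimes k\Delta^*\otimes C'$. If (b) holds, then $H$ restricts there to the map $\delta$ of \eqref{eq resolution} for $C'$ and the system of relations $(\partial_aW)_{a\in\Delta}$. So, given (b), condition (c) says that this system is minimal and that $C'$ has global dimension at most two.

Suppose that $\Delta$ is a relation cut. Then $W$ is a Keller potential for $C'$. The ideal $I$ agrees with the ideal defining $\widetilde{C'}$ in $\mu$-degrees $0$ and $1$ by the first observation and Nakayama's lemma, and in higher degrees by (a). Thus $\mu$ is a relation grading.

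Conversely, suppose that $\mu$ is a relation grading. Then (a) holds. By Proposition \ref{prop compatible}, with $\lambda$ and $\mu$ exchanged, some potential of bidegree $(1,1)$ is adapted to $\mu$. Its derivatives span $\Ibar_{*0}\oplus\Ibar_{*1}$ and have $\lambda$-degree at most one. This gives (b). We also have $\dim\Ibar_{*0}=|\Delta|$, so the system $(\partial_aW)_{a\in\Delta}$ is minimal, and (c) follows.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm main}
Let $C$ be an algebra of global dimension at most two, and let $W$ be the Keller potential of a diagonal presentation of $C$. Up to isomorphism, the algebras of global dimension at most two whose relation-extension is isomorphic to $B=\Ctilde$ are exactly the algebras
\[B/\langle\Delta\rangle,\qquad\text{where $\Delta$ is a relation cut of $W$.}\]
\end{thm}
\begin{proof}
These quotients have the required properties by Proposition \ref{prop criterion}. Conversely, let $C'$ have global dimension at most two, with $\widetilde{C'}\cong B$. Complete sets of primitive orthogonal idempotents are conjugate, so we can choose the isomorphism to send those of $C'$ to the $e_i$. It then yields a relation grading $\mu$ of $B$ whose part of degree zero is isomorphic to $C'$.

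After conjugation, $\mu$ commutes with $\lambda$, and so it restricts to a grading $\gamma$ of $C$. By Proposition \ref{prop compatible}, the graded algebra $(B,\mu)$ is isomorphic to $C\ltimes E^\circ(-1)$. The isomorphism class of this graded algebra depends only on that of the graded algebra $(C,\gamma)$. We may therefore conjugate $\gamma$ in $G(C)$, and assume that it is a cocharacter of the maximal torus which defines our presentation.

The old arrows and the relations are now homogeneous, and $C\ltimes E^\circ(-1)$ is $kQ/I$, graded so that $\deg r^*=1-\deg r$. Thus $W$ is homogeneous of degree one. Every arrow has degree $0$ or $1$, because $B$ lies in these degrees. Hence the arrows of degree one form a cut $\Delta$, and $C'\cong B/\langle\Delta\rangle$. By Proposition \ref{prop criterion}, it is a relation cut.
\end{proof}

\begin{cor}\label{cor reflection}
Let $C$ have global dimension at most two, and let $m$ be the number of its arrows.
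\begin{itemize}
\item[\textup{(a)}] Up to isomorphism, at most $2^m$ algebras $C'$ of global dimension at most two satisfy $\widetilde{C'}\cong\Ctilde$, and they have a common Keller potential.
\item[\textup{(b)}] For each of them there are an algebra $A$ and an $A$-bimodule $M$ such that $C\cong A\ltimes M$ and $C'\cong A\ltimes\Tr M$, where $\Tr M$ is the transpose of $M$ as an $A^e$-module.
\end{itemize}
\end{cor}
\begin{proof}
A cut is determined by its old arrows, which gives (a). For (b), we use the notation of Section 3. We have $C'\cong A\ltimes N$, and $N\cong E^\circ_{-1}$ by Proposition \ref{prop compatible}. Since $R_2$ is empty, $E^\circ_{-1}$ is the cokernel of $A\otimes V_{01}^*\otimes A\to A\otimes kR_1^*\otimes A$. This map is dual to the minimal projective presentation of $M$.
\end{proof}

\begin{example}
In the example opening Section 3, the monomial presentation of $C=B/\langle\gamma\rangle$ gives $W=\alpha\beta\gamma$. A cut containing $\xi$ violates (c), since $\partial_\xi W=0$. The relation cuts are $\{\alpha\}$, $\{\beta\}$ and $\{\gamma\}$. If we present $C$ instead by the relation $(\alpha+\xi)\beta$, then the cuts are $\{\beta\}$, $\{\gamma\}$ and $\{\alpha,\xi\}$, and the solution with an oriented cycle is lost. So the theorem fails for arbitrary presentations.
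\end{example}

\begin{example}
Let $C$ be given by the quiver
\[\xymatrix{1\ar[r]^a&2\ar[r]^b&3\ar[r]^c&4\ar[r]^d&5}\]
bound by $ab=cd=0$. The new arrows are $x\colon3\to1$ and $y\colon5\to3$, and $W=abx+cdy$. The bimodule $E\otimes_CE$ is spanned by $y\otimes x\ne0$, so (b) forces $\Delta=\{x,y\}$. Hence $C$ is determined by its relation-extension. The cut $\{a,d\}$ satisfies (a) and (c), but not (b).
\end{example}

\section{From cluster-tilted algebras to algebras of global dimension two}

We keep the notation of the previous section. The relation-extension of a quasi-tilted algebra is 2-Calabi-Yau tilted by \cite[Theorem 3.1]{ASS}. We first determine all algebras with this property. Only the implication from (b) to (c) below is not a consequence of the results recalled in Section \ref{sect cy}.

\begin{thm}\label{thm gorenstein}
Let $C$ have global dimension at most two, and let $B=\Ctilde$. The following are equivalent.
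\begin{itemize}
\item[\textup{(a)}] $B$ is 2-Calabi-Yau tilted.
\item[\textup{(b)}] The module $B_B$ has injective dimension at most one.
\item[\textup{(c)}] $E\otimes_CE=0$.
\end{itemize}
\end{thm}
\begin{proof}
If (c) holds, then $B=T_CE$, so (c) implies (a), and (a) implies (b). Assume (b). Grade $B$ by $\lambda$, and view $DC$ as a graded $B$-module in degree zero. Let $P_\bullet$ be its minimal graded projective resolution. The terms are generated in degrees $\ge0$, and their parts of degree zero form a projective resolution of $DC$ over $C$. A morphism $P_i\to B$ of degree one kills the generators of positive degree, so it amounts to a $C$-linear map $(P_i)_0\to E$. Hence $\Ext^2_C(DC,E)$ is the part of degree one of $\Ext^2_B(DC,B)=0$. Since $\Ext^2_C(DC,-)$ is right exact, it is isomorphic to $-\otimes_CE$, and (c) follows.
\end{proof}

The next theorem applies in particular to every cluster-tilted algebra, and to every 2-Calabi-Yau tilted algebra of canonical type. The condition on $\Ext^1$ appears in the characterization of graded higher preprojective algebras by Amiot and Oppermann \cite[Theorem 3.1]{AO3}.

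\begin{thm}\label{thm cy}
Suppose that $B=\Ctilde$ is 2-Calabi-Yau tilted. The algebras of global dimension at most two with relation-extension isomorphic to $B$ are exactly the $B/\langle\Delta\rangle$, where $\Delta$ is a cut of $W$ such that
\[B_m=0\ \text{ for } m\ge2\qquad\text{and}\qquad\Ext^1_B(DB,B)_m=0\ \text{ for } m<0.\]
\end{thm}
\begin{proof}
By Theorem \ref{thm gorenstein}, condition (b) of Definition \ref{def relation cut} always holds, and the derivatives of $W$ form a system of relations for $B$. So $H$ is the map $\delta$ of \eqref{eq resolution} for $B$. The element $H(a^*)$ is the sum of the $u\otimes b\otimes v$ over all rotations $aubv$ of the cycles of $W$, with their coefficients. This description shows that $H^\vee=H$. Dualizing \eqref{eq resolution}, we find that $\Ext^1_B(DB,B)\cong\Ext^1_{B^e}(B,B^e)$ is the quotient of $\ker H$ by the image of $B\otimes B$, which lies in degrees $\ge0$. Thus $\ker H$ and $\Ext^1_B(DB,B)$ agree in negative degrees, and Theorem \ref{thm main} applies.
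\end{proof}

Let $P_1,\dots,P_n$ be the indecomposable projective $C$-modules. For $d\in\ZZ^n$, we put $T^d=\bigoplus_iF^{d_i}P_i\in\cald$. Tilting complexes of this form are related to iterated 2-APR tilts in \cite[Section 5]{AO1}. The next result shows that, when $\HH^1(C)=0$, they give all solutions to our problem. For tree type, the assertion on derived equivalence may be compared with \cite[Corollary 3.16]{AO2}.

\begin{thm}\label{thm tilting}
Suppose that $B=\Ctilde$ is 2-Calabi-Yau tilted and that $\HH^1(C)=0$. The algebras of global dimension at most two with relation-extension isomorphic to $B$ are exactly the $\End_\cald T^d$, where $d$ satisfies, for all $i,j,l$,
\begin{itemize}
\item[\textup{(i)}] $0\le l+d_i-d_j\le1$ whenever $\Hom_\cald(P_i,F^lP_j)\ne0$;
\item[\textup{(ii)}] $0\le l+d_i-d_j$ whenever $\Hom_\cald(P_i,\tau^{-1}F^lP_j)\ne0$.
\end{itemize}
Each such $T^d$ is a tilting complex, so all these algebras are derived equivalent.
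\end{thm}
\begin{proof}
We have $B=\bigoplus_l\Hom_\cald(C,F^lC)$. The graded algebra $B^d=\bigoplus_m\Hom_\cald(T^d,F^mT^d)$ is $B$ with $\Hom_\cald(P_i,F^lP_j)$ placed in degree $l+d_i-d_j$. Cycles have the same degree as for $\lambda$. So (i) holds if and only if this grading comes from a cut and $B^d_m=0$ for $m\ge2$.

We claim that the grading of every cut is of this form. Let $\gamma$ be its degree function on the old arrows. As $\gamma$ determines the degrees of the new arrows, it suffices to show that $\gamma$ is a coboundary. Subtracting a coboundary, we may assume that $\gamma$ vanishes on a spanning tree of $Q_C$. If $\gamma\ne0$, divide it by the greatest common divisor of its values. The relations remain homogeneous, so $a\mapsto\gamma(a)a$ defines a derivation of $C$, which is inner by hypothesis. Reducing modulo $\rad^2C$, we see that the image of $\gamma$ in $k^{(Q_C)_1}$ is a coboundary. It vanishes on the tree, so it is zero. This is impossible for relatively prime integers, and the claim follows.

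Next we compute $\Ext^1_B(DB,B)$. Graded $B^d$-modules are modules over the category $\calu=\calu_C$. Write $\widehat Y=\Hom_\cald(-,Y)|_\calu$, and let $\nu=\tau[1]$ be the Serre functor. The projective modules are the $\widehat U$ and the injective ones are the $\widehat{\nu U}$, for $U\in\calu$. Given $X\in\calu$, choose a triangle $U_1\to U_0\to\tau^{-1}X\to U_1[1]$ with $U_0,U_1\in\calu$. Applying $\nu$ and rotating gives
\[\tau U_0\longrightarrow X\longrightarrow\nu U_1\longrightarrow\nu U_0\longrightarrow X[1].\]
Both $\tau U_0=F^{-1}U_0[1]$ and $X[1]$ lie in $\calu[1]$. So $0\to\widehat X\to\widehat{\nu U_1}\to\widehat{\nu U_0}\to0$ is an injective resolution. For $U\in\calu$, it follows that $\Ext^1(\widehat{\nu U},\widehat X)$ is the cokernel of $\Hom_\cald(U,U_1)\to\Hom_\cald(U,U_0)$, which is $\Hom_\cald(U,\tau^{-1}X)$. Taking $U=T^d$ and $X=F^mT^d$, we obtain
\[\Ext^1_B(DB,B)_m\cong\Hom_\cald(T^d,\tau^{-1}F^mT^d).\]
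This vanishes for all $m<0$ if and only if (ii) holds. The first assertion now follows from Theorem \ref{thm cy}.

Finally, let $d$ satisfy (i) and (ii), and put $C'=\End_\cald T^d$. By Theorem \ref{thm gorenstein}, $\widetilde{C'}$ is the tensor algebra of its relation bimodule. So the graded isomorphism $\widetilde{C'}\cong B^d$ gives an equivalence $\calu_{C'}\to\calu_C$ of categories with $F$-action, sending $C'$ to $T^d$. It extends to a triangle equivalence by Section \ref{sect cy}, and hence $T^d$ is a tilting complex.
\end{proof}

The space $\HH^1$ is a derived invariant. It vanishes for path algebras of trees and for canonical algebras with at least three weights \cite{H1,H2}. So the theorem applies to all quasi-tilted algebras of these types.

We now pick out the quasi-tilted solutions. Let $\XX$ be a weighted projective line of tubular or wild type, so that it has at least three weights. Let $T=\bigoplus T_i$ be a tilting object in $\calh=\coh\XX$, and put $C=\End T$. We identify $\cald$ with $\cald^b(\calh)$ and $P_i$ with $T_i$. By a \emph{partition} of $\calh$ we mean a division of its Auslander-Reiten components into two classes $\calx$ and $\caly$ of the following form.
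\begin{itemize}
\item[1)] If $\XX$ is wild, then $\calx$ is any set of tubes of torsion sheaves.
\item[2)] If $\XX$ is tubular, then, for some $q\in\mathbb R\cup\{\infty\}$, the class $\calx$ consists of all tubes of slope greater than $q$ and any set of tubes of slope $q$.
\end{itemize}
For every partition, $\calx[-1]\vee\caly$ is a hereditary abelian category with derived category $\cald$, see \cite{LS}. Write $T=T_\calx\oplus T_\caly$. Extending the terminology of \cite{ASS}, we define the \emph{partition ideal} of $B=\Ctilde$ to be
\[K=\Hom_\cald(T_\caly,T_\calx)\oplus\Hom_\cald(T_\calx,FT_\calx)\oplus\Hom_\cald(T_\caly,FT_\caly).\]

\begin{cor}\label{cor quasi}
Let $B$ be 2-Calabi-Yau tilted of tubular or wild canonical type. The quasi-tilted algebras with relation-extension isomorphic to $B$ are exactly the quotients of $B$ by its partition ideals.
\end{cor}
\begin{proof}
Given a partition, let $d_i=-1$ if $T_i\in\calx$ and $d_i=0$ otherwise. Then $T^d$ lies in the hereditary category $\calh'=\calx[-1]\vee\caly$, which is stable under $\tau^{\pm1}$. Since $F^m\calh'=\calh'[m]$, conditions (i) and (ii) hold. So $T^d$ is a tilting object of $\calh'$, and $\End T^d$ is a quasi-tilted solution. The part of degree one of $B^d$ is $K$, and hence $\End T^d=B/K$.

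Conversely, let $C'$ be a quasi-tilted solution. By Theorem \ref{thm tilting}, we have $C'\cong\End T^d$ with $T^d$ a tilting complex. Hence $T^d$ lies in a hereditary category $\calh'$ with $\cald^b(\calh')=\cald$. For $X\in\calh$ indecomposable, define $h(X)\in\ZZ$ by $X[h(X)]\in\calh'$. If $\Hom(X,Y)\ne0$, then
\[0\le h(X)-h(Y)\le1.\]
So $h$ does not increase along paths, and it is constant on each tube. Note that replacing $T^d$ by $F^cT^d$ and $\calh'$ by $F^c\calh'$ adds the constant $c$ to both $d$ and $h$, once $h$ is known to be $\tau$-invariant.

If $\XX$ is wild and $X,Y$ are indecomposable vector bundles, then $\Hom(X,\tau^sY)\ne0$ for large $s$, see \cite{LP}. So there is a path from $X$ to $Y$, and $h$ is constant on the vector bundles. We normalize this constant to be $0$. Every tube receives a nonzero morphism from $\calo$, so $h$ takes only the values $0$ and $-1$.

If $\XX$ is tubular and $X$ has smaller slope than $Y$, then $\Hom(X,\tau^sY)\ne0$ for some $s$, by the Riemann-Roch formula \cite{LM}. So $h(X)-h(Y)\in\{0,1\}$. Comparing any two objects with a third of smaller slope, we see that $h$ takes at most two values, which are consecutive. We normalize the larger one to be $0$.

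In both cases, $\calx=h^{-1}(-1)$ and $\caly=h^{-1}(0)$ form a partition. Since $F^{d_i}T_i=\tau^{-d_i}T_i[d_i]$ lies in $\calh'$, we have $d_i=h(T_i)$. Therefore $C'\cong B/K$.
\end{proof}

\begin{remark}
By Theorem \ref{thm tilting}, an algebra $B$ as in the corollary is not the relation-extension of a tilted algebra, so it is not cluster-tilted. A quasi-tilted algebra which is not tilted is derived equivalent to some $\coh\XX$ by \cite{H3}, and if $\XX$ is domestic its relation-extension is cluster-tilted of euclidean type. Thus the quasi-tilted solutions are described by \cite{ABS2} in Dynkin and wild hereditary type, by \cite{ASS} in euclidean type, and by Corollary \ref{cor quasi} in all remaining cases.
\end{remark}

\begin{example}
Let $C$ be a canonical algebra with $t\ge4$ weights $p_i\ge2$, not of type $(2,2,2,2)$. We show that no other algebra of global dimension at most two has the same relation-extension.

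In the notation of \cite{GL}, the summands of $T$ are the $\calo(\vec x)$ with $0\le\vec x\le\vec c$, and $\tau$ is the twist by $\vec\omega=(t-2)\vec c-\sum\vec x_i$. Let $d$ satisfy (i). The case $l=0$ gives $d_0\ge d_{\vec x}\ge d_{\vec c}\ge d_0-1$. If $d$ is not constant, then on the $i$-th arm, for each $i$, there are consecutive vertices $\vec x$ and $\vec y=\vec x+\vec x_i$ with $d_{\vec x}-d_{\vec y}=1$. The case $l=1$ then forces the vanishing of
\[\Hom_\cald(\calo(\vec x),F\calo(\vec y))\cong D\Hom(\calo,\calo(2\vec\omega-\vec x_i)).\]
But $2\vec\omega=(t-4)\vec c+\sum_j(p_j-2)\vec x_j$, so this space is nonzero if $t\ge5$ or $p_i\ge3$. Hence $d$ is constant, and the assertion follows from Theorem \ref{thm tilting}.
\end{example}

\begin{thebibliography}{BFPPT}

\bibitem[Am]{Am} C. Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \emph{Ann. Inst. Fourier} 59 (2009).

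\bibitem[AO1]{AO1} C. Amiot and S. Oppermann, Cluster equivalence and graded derived equivalence, \emph{Doc. Math.} 19 (2014), arXiv:1003.4916.

\bibitem[AO2]{AO2} C. Amiot and S. Oppermann, Algebras of acyclic cluster type: tree type and type $\widetilde A$, \emph{Nagoya Math. J.} 211 (2013), arXiv:1009.4065.

\bibitem[AO3]{AO3} C. Amiot and S. Oppermann, Higher preprojective algebras and stably Calabi-Yau properties, \emph{Math. Res. Lett.} 21 (2014), arXiv:1307.5828.

\bibitem[ABS1]{ABS1} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras as trivial extensions, \emph{Bull. Lond. Math. Soc.} 40 (2008).

\bibitem[ABS2]{ABS2} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras and slices, \emph{J. Algebra} 319 (2008).

\bibitem[ASS]{ASS} I. Assem, R. Schiffler and K. Serhiyenko, Cluster-tilted and quasi-tilted algebras, arXiv:1606.00938.

\bibitem[BFPPT]{BFPPT} M. Barot, E. Fern\'andez, M. I. Platzeck, N. I. Pratti and S. Trepode, From iterated tilted algebras to cluster-tilted algebras, \emph{Adv. Math.} 223 (2010).

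\bibitem[BKL]{BKL} M. Barot, D. Kussin and H. Lenzing, The cluster category of a canonical algebra, \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem[BT]{BT} M. Barot and S. Trepode, Cluster tilted algebras with a cyclically oriented quiver, \emph{Comm. Algebra} 41 (2013).

\bibitem[BOW]{BOW} M. A. Bertani-{\O}kland, S. Oppermann and A. Wr{\aa}lsen, Constructing tilted algebras from cluster-tilted algebras, \emph{J. Algebra} 323 (2010).

\bibitem[BMR]{BMR} A. B. Buan, R. Marsh and I. Reiten, Cluster-tilted algebras, \emph{Trans. Amer. Math. Soc.} 359 (2007).

\bibitem[BK]{BK} M. C. R. Butler and A. D. King, Minimal resolutions of algebras, \emph{J. Algebra} 212 (1999).

\bibitem[DS]{DS} D. Dramburg and M. H. Sand{\o}y, On compatibility of Koszul- and higher preprojective gradings, arXiv:2411.13283.

\bibitem[GL]{GL} W. Geigle and H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, Lecture Notes in Math. 1273, Springer, 1987.

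\bibitem[GG]{GG} R. Gordon and E. L. Green, Graded Artin algebras, \emph{J. Algebra} 76 (1982).

\bibitem[H1]{H1} D. Happel, Hochschild cohomology of finite-dimensional algebras, Lecture Notes in Math. 1404, Springer, 1989.

\bibitem[H2]{H2} D. Happel, Hochschild cohomology of piecewise hereditary algebras, \emph{Colloq. Math.} 78 (1998).

\bibitem[H3]{H3} D. Happel, A characterization of hereditary categories with tilting object, \emph{Invent. Math.} 144 (2001).

\bibitem[HI]{HI} M. Herschend and O. Iyama, Selfinjective quivers with potential and 2-representation-finite algebras, \emph{Compos. Math.} 147 (2011).

\bibitem[HZ]{HZ} Z. Hua and G.-S. Zhou, Noncommutative Mather-Yau theorem and its applications to Calabi-Yau algebras, \emph{Math. Ann.} 386 (2023).

\bibitem[K]{K} B. Keller, Deformed Calabi-Yau completions, \emph{J. Reine Angew. Math.} 654 (2011).

\bibitem[KR]{KR} B. Keller and I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi-Yau, \emph{Adv. Math.} 211 (2007).

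\bibitem[LM]{LM} H. Lenzing and H. Meltzer, Sheaves on a weighted projective line of genus one, and representations of a tubular algebra, CMS Conf. Proc. 14, 1993.

\bibitem[LP]{LP} H. Lenzing and J. A. de la Pe\~na, Wild canonical algebras, \emph{Math. Z.} 224 (1997).

\bibitem[LS]{LS} H. Lenzing and A. Skowro\'nski, Quasi-tilted algebras of canonical type, \emph{Colloq. Math.} 71 (1996).

\bibitem[P]{Pan} S. Pan, Compatible gradings on dg models and cluster equivalence, arXiv:2611.04328.

\bibitem[R]{Rou} R. Rouquier, Automorphismes, graduations et cat\'egories triangul\'ees, \emph{J. Inst. Math. Jussieu} 10 (2011).

\end{thebibliography}

\end{document}
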